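# Near-Linear Exponents for Optimal Refugee Resettlement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of assigning refugee families, each requiring at most $r$ units of each of $t$ services, to $m$ places with lower and upper quotas so as to maximize total utility. Chen, Schlotter and Simola proved that for a single service the problem is fixed-parameter tractable in $m+r$, with a doubly exponential dependence on $m$. General $n$-fold integer programming gives the parameter dependence $(mtr)^{O(m^2t^2)}$. We present a randomized algorithm with parameter dependence $r^{O(mt^2\log^3(2mt))}$, so the exponent drops from quadratic to nearly linear in the number of places. For every fixed number of services, this is nearly optimal under the Satisfiability Hypothesis. The method extends to place-dependent requirements, and hence to generalized assignment and to makespan minimization on unrelated machines.

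## 1 Introduction

A resettlement agency has to distribute families among host communities whose housing, school seats and medical care are limited. In the model of Delacrétaz et al. [8] and Ahani et al. [1], each of $n$ families needs some units of each of $t$ services, and each of $m$ places has a lower and an upper quota for every service. The problem MaxUtil-RR asks for an assignment that respects all quotas and has maximum total utility. Its relatives Feasible-RR and Pareto-RR ask for a feasible and for a Pareto-optimal assignment.

Chen, Schlotter and Simola [5] analyzed the parameterized complexity of these problems. Their central algorithm [5, Theorem 2] shows that for $t=1$ they are fixed-parameter tractable (FPT) in $m+r_{\max}$, where $r_{\max}$ is the largest requirement. Its running time is doubly exponential in $m$. They ask whether MaxUtil-RR with arbitrary utilities is FPT in $m+t+r_{\max}$.

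That question has a short answer. Write $r=\max\{2,r_{\max}\}$. Treating each family as a block of an $n$-fold integer program gives the parameter dependence $(mtr)^{O(m^2t^2)}$ (Proposition 1). This is the best earlier bound we know of, even for $t=1$, and we take it as our benchmark. Our main result removes almost a full factor $m$ from its exponent.

**Theorem 1.** *MaxUtil-RR, Pareto-RR and Feasible-RR can be solved with probability at least $3/4$ in time*
$$r^{O(mt^2\log^3(2mt))}\cdot\mathrm{poly}(|I|),$$
*where $|I|$ is the binary encoding length of the instance. Utilities and quotas are arbitrary.*

| Setting | Earlier bound | This paper |
|---|---|---|
| $t=1$ | doubly exponential in $m$ [5]; $(mr)^{O(m^2)}$ via [9] | $r^{O(m\log^3(2m))}$ |
| any $t$ | $(mtr)^{O(m^2t^2)}$ via [9] | $r^{O(mt^2\log^3(2mt))}$ |
| $\log r\ge (mt)^2$ | $r^{O(m^2t^2)}$ via [9] | $r^{O(mt^2)}$, deterministic |

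*Table 1: Parameter dependence for MaxUtil-RR. Polynomial factors are omitted.*

**Algorithms.** We reveal the families in nested random samples of doubling size. For each sample we keep a list of candidates, one of which agrees with the optimum on that sample. Such a candidate mispredicts only few families of the next sample, so it can be repaired by dynamic programming.

The difficulty is to keep the lists short. The load of the optimum on a sample fluctuates so much that one candidate per plausible load would give a quadratic exponent again. We therefore discard a candidate whenever another one yields an improving, load-preserving exchange. Our main technical result (Lemma 3) shows that few candidates survive.

**Lower bounds.** A 3-SAT formula with $s$ clauses can be encoded with $mt\log r=O(s)$, for essentially every way of balancing the three parameters (Proposition 3). So for fixed $t$, a polynomial improvement of our exponent would refute the Satisfiability Hypothesis. A polynomial improvement of the factor $t^2$ would refute the ILP Hypothesis of Rohwedder and Węgrzycki [18].

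**Related work.** The quadratic exponent is a familiar obstacle for integer programs with $d$ constraints, coefficients at most $\Delta$, and bounded variables [10]. Without upper bounds on the variables, the exponent is linear in $d$ [10, 13]. It is also linear if the number of variables [18] or of blocks (see Jansen et al. [12] and the references there) may appear in the base. In our problem every family has its own utilities and forms its own block, so those bounds give only XP algorithms. The Multiple Knapsack algorithm of [12] needs profits that do not depend on the knapsack.

Chen, Mao and Zhang [6] recently solved box-constrained programs in time about $\Delta^{2d+\varepsilon}$ for fixed $d$, with an unspecified dependence on $d$. This covers $m=1$, where it beats our bound for fixed $t$ and growing $r$. However, the choice among several places is not a box constraint.

We borrow several ideas. Section 3 combines halving, as in [13, 18], with Beck's discrepancy bound for boxes [2]. Our use of samples is in the spirit of Clarkson [7]. Section 4.2 is inspired by cut counting [14] and by the container method [15].

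**Paper structure.** Section 2 defines the problems and a normal form. Section 3 treats very large requirements, and Section 4 contains the main algorithm. Section 5 gives lower bounds, and Section 6 lists what remains open.

## 2 Preliminaries

All logarithms are binary. An instance has families $F=\{f_1,\dots,f_n\}$ and places $p_1,\dots,p_m$. Family $f_i$ has a requirement vector $\boldsymbol r_i\in\mathbb N^t$ and a utility $u_i[j]\in\mathbb Z$ for each place $p_j$. Place $p_j$ has quotas $\underline{\boldsymbol c}_j,\bar{\boldsymbol c}_j\in\mathbb N^t$. An assignment sends each family to a place or leaves it unassigned, at utility zero. It is *feasible* if the total requirement at each $p_j$ lies between $\underline{\boldsymbol c}_j$ and $\bar{\boldsymbol c}_j$.

**Central problems.** We treat MaxUtil-RR as the task of finding a feasible assignment of maximum utility, if one exists. Feasible-RR is the case of zero utilities. Pareto-RR reduces to MaxUtil-RR by turning preference ranks into utilities and penalizing unacceptable places [5, Observation 1]. So it suffices to solve MaxUtil-RR.

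**Parameterization.** Adding a place with zero quotas if necessary, we assume $m\ge2$. We put
$$d=mt,\qquad w=d\log r .$$

**Normal form.** Split the coordinates of $\mathbb Z^d$ into $m$ blocks of length $t$, one for each place. Let $V$ be the set of vectors in $\{0,\dots,r\}^d$ that vanish outside one block. Thus $|V|\le m(r+1)^t$.

> **Exact Assignment**
> **Input:** For each family $f_i$, a nonempty set $V_i\subseteq V$ of at most $m+1$ *options* with integer utilities $u_i(v)$, and a target $b\in\{0,\dots,nr\}^d$.
> **Task:** Choose one option for each family so that the options sum to $b$ and the total utility is maximum, or report that no choice sums to $b$.

To bring MaxUtil-RR into this form, cap all upper quotas at $nr$, and reject if some lower quota exceeds its upper quota. Give $f_i$ the option $0$ and, for each $j$, the option that has $\boldsymbol r_i$ in block $j$. If options coincide, keep the best one. For each place $p_j$ and service $k$, add $\bar{\boldsymbol c}_j[k]-\underline{\boldsymbol c}_j[k]$ dummy families whose options are $0$ and the corresponding unit vector, both of utility zero. Let $b$ list the upper quotas.

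The new instance has $O(ndr)$ families and at most $(r+1)^t+d$ distinct option sets. From now on, $n$ and $F$ refer to it. An *assignment* $\sigma$ of $I\subseteq F$ chooses an option for each family in $I$, and $\mathrm{load}(\sigma)\in\mathbb Z^d$ is the sum of these options.

We break ties by replacing the utility $u$ of the $a$-th option of $f_i$, where $0\le a\le m$, with $(m+1)^nu+a(m+1)^{i-1}$. Optimal assignments for the new utilities are optimal for the old ones. Distinct assignments of the same set now have distinct utilities.

**Canonical and regular assignments.** An assignment of $I$ is *canonical* if it is the best assignment of $I$ with its load. Restrictions of canonical assignments are canonical. We write $\sigma^*$ for the canonical assignment of $F$ with load $b$, if it exists.

The *count vector* of an assignment records how often each $v\in V$ is chosen. An assignment of $I$ is *regular* if it is the best one with its count vector. Canonical assignments are regular. Let $\mathcal R$ be the set of regular assignments of $F$, so that $|\mathcal R|\le(n+1)^{|V|}$.

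**Observation 1.** *An assignment $\sigma$ of $I$ is regular if and only if there are prices $\pi\in\mathbb Q^V$ such that $\sigma(f_i)$ maximizes $u_i(v)-\pi(v)$ over $V_i$ for every $f_i\in I$. In polynomial time one can test regularity and extend a regular assignment of $I$ to a member of $\mathcal R$.*

*Proof.* Optimizing for a fixed count vector is a transportation problem. Its linear relaxation is integral, so the first statement is linear programming duality. To extend $\sigma$, compute prices and give each remaining family a best option at these prices. ∎

**Known tools.** We use the following results.

- **(T1)** An integer program with variable bounds, $d$ linking constraints, one local constraint per block, and coefficients of absolute value at most $r$ can be solved in $(dr)^{O(d^2)}$ times polynomial time. The blocks may differ [9].
- **(T2)** An integer program with $d$ equations, $k$ variables whose ranges have length at most $n$, and coefficients of absolute value at most $r$ can be solved in time $k^{d+1}\,O(dr)^d\log n$ [18].
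- **(T3)** If every element lies in at most $\Delta$ sets of a set system, one can find in polynomial time a two-coloring under which every set has imbalance less than $2\Delta$ [3].
- **(T4)** Vectors in $\mathbb R^k$ of norm at most $M$ that sum to zero can be ordered so that all partial sums have norm at most $kM$ (the Steinitz lemma [11]).

Using one block per family in (T1) gives our benchmark.

**Proposition 1.** *Exact Assignment can be solved in time $(dr)^{O(d^2)}\cdot\mathrm{poly}(|I|)$.*

This running time is polynomial if $n\ge(dr)^{d^2}$. We therefore assume from now on that
$$\log n\le d^2\log(dr). \tag{1}$$

## 3 Large requirements

When $r$ is huge compared with $d$, we can afford to split the families into two halves that are balanced for all regular assignments at once.

**Proposition 2.** *If $\log r\ge d^2$, then MaxUtil-RR can be solved deterministically in time $r^{O(mt^2)}\cdot\mathrm{poly}(|I|)$.*

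*Proof.* Call the option set of a family its *type*, and let $K\le(r+1)^t+d$ be the number of types. Put $\lambda=\lceil\log n\rceil+1$ and $\eta=3K(m+1)^2r\lambda^{2m}$. By (1) we have $\lambda=O(\log^2r)$. Since $m\le\sqrt{\log r}$, it follows that $\eta=r^{O(t)}$.

**Splitting a set.** Let $I\subseteq F$. Fix a type $U$ and an option $v\in U$. For each $v'\in U\setminus\{v\}$, order the families of type $U$ in $I$ by decreasing $u_i(v)-u_i(v')$. These values are distinct by our tie-breaking. A *cell* is obtained by choosing a dyadic interval of positions in each of these at most $m$ orders and intersecting the resulting sets.

Over all $U$ and $v$, each family lies in at most $(m+1)\lambda^m$ cells. Apply (T3) to the cells to split $I$ into $I^+$ and $I^-$.

Let $\sigma\in\mathcal R$ have prices $\pi$. The families of type $U$ that strictly prefer $v$ at these prices form an intersection of initial segments of the orders. This set is a disjoint union of at most $\lambda^m$ cells. At most $m$ further families of type $U$ choose $v$, as each order contains at most one tie with the price difference. Hence the families of type $U$ that choose $v$ have imbalance at most $3(m+1)\lambda^{2m}$.

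Summing over $U$ and $v$, the sizes of $I^+$ and $I^-$ differ by at most $\eta$. So do their loads under $\sigma$, in every coordinate.

**Dynamic programming.** Split $F$ recursively to depth $\lceil\log n\rceil$. By induction, a set $I$ at depth $k$ satisfies
$$\|\mathrm{load}(\sigma^*|_I)-2^{-k}b\|_\infty\le\eta\qquad\text{and}\qquad |I|\le2^{-k}n+\eta .$$
At each leaf, compute the canonical assignments for all loads by the usual knapsack recursion. At an inner node of depth $k$, combine all pairs of assignments stored at its children. Keep the best combination for each load within distance $\eta$ of $2^{-k}b$.

Since $\sigma^*|_I$ is canonical, it is stored at every node $I$. The running time is $\eta^{O(d)}\cdot\mathrm{poly}(|I|)$. ∎

## 4 Arbitrary requirements

The main algorithm needs no assumption on $r$ or on the number of types.

**Theorem 2.** *Exact Assignment can be solved with probability at least $3/4$ in time $r^{O(mt^2\log^3w)}\cdot\mathrm{poly}(|I|)$. Any assignment that the algorithm returns has load $b$.*

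Theorem 1 follows: use Proposition 2 if $\log r\ge d^2$, and otherwise note that $\log w=O(\log d)$.

The normal form also allows a family's requirement to depend on the place. Moreover, we can force a job to be assigned by omitting its option $0$, and find an optimal makespan by binary search. Taking $t=1$ gives the following.

**Corollary 1.** *Generalized assignment with $m$ bins and makespan minimization on $m$ unrelated machines, with sizes at most $r$, can be solved with high probability in time $r^{O(m\log^3(m\log r))}\cdot\mathrm{poly}(|I|)$.*

### 4.1 The algorithm

A *move* is an ordered pair $e=(v,v')$ of distinct elements of $V$. Its vector is $a_e=v'-v$, which is nonzero and satisfies $\|a_e\|_\infty\le r$. Let $E$ be the set of moves. For assignments $\sigma,\sigma'$ of $F$ and a set $I\subseteq F$, let $\phi^I_e=\phi^I_e(\sigma,\sigma')$ be the number of families in $I$ that choose $v$ under $\sigma$ and $v'$ under $\sigma'$.

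Put $L=\lceil\log n\rceil+3$ and $N=(dr)^{c_0t}$, where $c_0$ is a sufficiently large absolute constant. By (1), we may assume
$$N\ge\max\{100,r,|V|^2\}\qquad\text{and}\qquad |\mathcal R|^2|E|(L+1)\le\exp(N/4).$$
Let $F_0=F$. Obtain $F_{\ell+1}$ from $F_\ell$ by keeping each family independently with probability $1/2$.

**Lemma 1.** *With probability at least $3/4$, we have $F_L=\emptyset$ and, for all $\sigma,\sigma'\in\mathcal R$, $e\in E$ and $\ell\le L$,*
$$\bigl|\phi^{F_\ell}_e-2^{-\ell}\phi^F_e\bigr|\le N\sqrt{2^{-\ell}\phi^F_e+1}. \tag{2}$$

*Proof.* The variable $\phi_e^{F_\ell}$ is binomial with mean $\mu=2^{-\ell}\phi^F_e$. By Chernoff's bound, it deviates from $\mu$ by at least $s$ with probability at most $2\exp(-s^2/(2\mu+s))$. For $s=\sqrt{N\mu}+N/2\le N\sqrt{\mu+1}$, this is at most $2\exp(-N/2)$. Take a union bound, and note that $\Pr[F_L\ne\emptyset]\le1/8$. ∎

We assume from now on that the samples have these properties.

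**Lemma 2.** *Suppose that $\sigma,\sigma'\in\mathcal R$ agree on $F_\ell$. Then $\|\mathrm{load}(\sigma)-\mathrm{load}(\sigma')\|_\infty\le2^\ell N^5$. If $\ell\ge1$, they differ on at most $N^4$ families of $F_{\ell-1}$.*

*Proof.* By (2), $2^{-\ell}\phi^F_e\le2N^2$ for every move $e$. Applying (2) again gives $\phi_e^{F_{\ell-1}}\le7N^2$. Sum over the at most $N$ moves and use $r\le N$. ∎

A *neutral exchange* for $(\sigma,\sigma')$ in $I$ is a nonzero vector $g\in\mathbb Z^E$ with $0\le g_e\le\phi^I_e$ for all $e$ and $\sum_eg_ea_e=0$. We call a list $\mathcal C\subseteq\mathcal R$ *$\ell$-reduced* if

- **(R1)** every member $\sigma$ satisfies $\|\mathrm{load}(\sigma)-b\|_\infty\le2^\ell N^5$, and
- **(R2)** any two distinct members differ on $F_\ell$ and have no neutral exchange in $F_\ell$.

**Lemma 3.** *For $\ell<L$, every $\ell$-reduced list has at most $(dr)^{O(dt\log^2w)}$ members.*

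We prove Lemma 3 in Sections 4.2 and 4.3. First we show how it is used.

*Proof of Theorem 2.* For $\ell=L,\dots,0$ we compute an $\ell$-reduced list $\mathcal C_\ell$. If $\sigma^*$ exists, some member of $\mathcal C_\ell$ will agree with it on $F_\ell$. Let $\mathcal C_L$ consist of an arbitrary member of $\mathcal R$. We obtain $\mathcal C_\ell$ from $\mathcal C_{\ell+1}$ in three steps.

**Repair step.** For each $\sigma\in\mathcal C_{\ell+1}$, process the families of $F_\ell$ one at a time by dynamic programming. A state is the difference between the load of a partial assignment and the load of $\sigma$ on the same families. Allow only states in $[-N^5,N^5]^d$, and store the best partial assignment found for each.

Suppose that $\sigma$ agrees with $\sigma^*$ on $F_{\ell+1}$. By Lemma 2, every prefix of $\sigma^*|_{F_\ell}$ has an allowed state. Every such prefix is canonical, so it is stored. Thus $\sigma^*|_{F_\ell}$ is among the results.

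**Prediction step.** Discard all results that are not regular. Extend the others to members of $\mathcal R$ by Observation 1, and discard the extensions that violate (R1). By Lemma 2, an extension of $\sigma^*|_{F_\ell}$ survives. Among assignments that agree on $F_\ell$, keep only one.

**Pruning step.** For each pair $\sigma,\sigma'$ still present, search for a neutral exchange $g$ in $F_\ell$. By (T2), with objective $\sum_eg_e$, this takes time $N^{O(d)}$. If $g$ exists, choose a set $G\subseteq F_\ell$ that contains exactly $g_e$ families making each move $e$, and no others. Then $\sigma|_G$ and $\sigma'|_G$ are distinct and have the same load. Delete the assignment with the smaller utility on $G$. It does not agree with $\sigma^*$ on $F_\ell$, because $\sigma^*|_G$ is canonical.

The remaining list is $\ell$-reduced and has the required member. In the end we return the best member of $\mathcal C_0$ with load $b$, if there is one.

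Each round takes time $|\mathcal C_{\ell+1}|^2N^{O(d)}\cdot\mathrm{poly}(|I|)$. By Lemma 3 and $\log(dr)\le2\log r\log w$, the total is within the claimed bound. If bad samples make the algorithm exceed this bound, we abort. ∎

### 4.2 Containers for sets of moves

For $Z\subseteq E$ and $s\in\mathbb Z^d$, define
$$\|s\|_Z=\min\Bigl\{\sum_{e\in Z}|c_e| : c\in\mathbb Z^Z,\ \sum_{e\in Z}c_ea_e=s\Bigr\},$$
with value $\infty$ if no such $c$ exists. If $\|a_e\|_Y\le H$ for all $e\in Z$, then $\|s\|_Y\le H\|s\|_Z$.

A set of moves is *closed* if it consists of all moves inside the classes of some partition of $V$. In particular, $\emptyset$ and $E$ are closed.

The proof of Lemma 3 descends from $E$ to $\emptyset$ through closed sets. At a set $X$, it has to cover by smaller closed sets all $Y\subseteq X$ that fail to generate $X$ with small coefficients. The next lemma bounds the cost of the whole descent.

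**Lemma 4.** *There are a number $H^*=(dr)^{O(t\log^2w)}$ and a function $\Phi$ on sets of moves, with $1\le\Phi\le(dr)^{O(dt\log w)}$, such that the following holds. For every closed $X$ there is a finite indexed family of closed sets $X_B\subsetneq X$, with weights $\omega_B\ge0$, such that*

1. *$\sum_B\omega_B\,\Phi(X_B)^9\le\Phi(X)^9/64$;*
2. *if $Y\subseteq X$ and $\|a_e\|_Y>H^*$ for some $e\in X$, then $\sum_{B:\,Y\subseteq X_B}\omega_B\ge1$.*

*Proof.* Let $S_h=2^{2^h}$. Let $\kappa\ge0$ be least with $S_\kappa\ge r$, and write $S=S_\kappa$. Then $S\le r^2$ and $\kappa+1=O(\log w)$. Put
$$Q=(dr)^4,\qquad\Theta=6d\log(dr),\qquad\Gamma=(4tSr+1)^{2t},\qquad H=(2Q\Gamma)^{\kappa+1}.$$
Since $d,r\ge2$, we have $(\Theta+1)S\le Q$, $(2Qr+1)^d\le2^\Theta$, and $H\ge\max\{Q,|V|\}$.

**Flags.** A *flag* is a sequence of moves, each labeled with a level in $\{0,\dots,\kappa\}$, that is built from the empty sequence by the following rule. The levels ensure that a move which adds little to the flag is cheap to describe.

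Given a flag $B$, let $B_{\ge h}$ be the set of its moves of level at least $h$, and write $\|\cdot\|_B$ for $\|\cdot\|_{B_{\ge0}}$. For a move $e$, let $o_h(e)$ be the least positive integer $c$ with $\|c\,a_e\|_{B_{\ge h}}\le Q$, or $\infty$ if there is none. Call $e$ *$h$-eligible* if $h$ is the largest level with $o_h(e)\ge S_h$. Since $S_0=2$, every move with $\|a_e\|_B>Q$ is eligible for some level.

We divide the $h$-eligible moves into classes. For $h=\kappa$, the classes are singletons. For $h<\kappa$, first group the moves $e=(v,v')$ by the value $c=o_{h+1}(e)<S_{h+1}$ and by the two blocks that contain the supports of $v$ and $v'$. (Count the vector $0$ with the first block.) For each group, let $\mathcal L$ be the lattice generated by the vectors $c\,a_e$ of that group. Two moves $e,e'$ of the group are in the same class if $a_e-a_{e'}\in\mathcal L$.

Fix a representative in each class. Appending the representative of a class of $h$-eligible moves to $B$, with level $h$, gives a new flag.

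**Claim 1.**
- *(a) There are at most $m^2S_{h+1}^{2t+1}$ classes of $h$-eligible moves.*
- *(b) If $h<\kappa$ and $e,e'$ are in the same class, then $\|a_e-a_{e'}\|_{B_{\ge h+1}}\le Q\Gamma$.*
- *(c) A flag has at most $\Theta/2^h$ terms of level $h$.*

*Proof.* (a) For $h=\kappa$, use $|E|\le m^2(r+1)^{2t}$. For $h<\kappa$, there are at most $m^2S_{h+1}$ groups. The lattice $\mathcal L$ has rank at most $2t$, and the class of $e$ is determined by $c\,a_e$ modulo $c\mathcal L$. So each group has at most $c^{2t}$ classes.

(b) Write $a_e-a_{e'}$ as a shortest sum of vectors $\pm c\,a_{e''}$ with $e''$ in the group. Together with $a_{e'}-a_e$, the summands form a zero-sum sequence in at most $2t$ coordinates, with entries of absolute value at most $Sr$. Order this sequence by (T4). By minimality, its nonempty partial sums are distinct, so it has at most $\Gamma$ terms. Each summand has $\|\cdot\|_{B_{\ge h+1}}\le Q$.

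(c) Suppose there are $k=\lfloor\Theta/2^h\rfloor+1$ terms of level $h$. Their vectors have $S_h^k>2^\Theta$ combinations with coefficients in $\{0,\dots,S_h-1\}$. All of these lie in $[-Qr,Qr]^d$, so two coincide. Let $e$ be the last term on which their coefficients differ. Then for some $1\le c<S_h$, the vector $c\,a_e$ is an integer combination of earlier terms of level $h$ with total absolute coefficient at most $kS\le Q$. This contradicts the eligibility of $e$ when it was appended. ◁

**The potential.** A set $Z\subseteq E$ *supports* a flag $B$ if every term $e$ of level $h$ in $B$ satisfies $\|a_e\|_Z\le(2Q\Gamma)^{\kappa-h}$. In particular, all terms then satisfy $\|a_e\|_Z\le H$. The flag $B$ *spans* $Z$ if $\|a_e\|_B\le H$ for all $e\in Z$. Give $B$ the *mass* $2^{|B|}$, and let $\Phi(Z)$ be the total mass of the flags that $Z$ supports.

The function $\Phi$ is monotone, and it is at least $1$ because of the empty flag. By Claim 1, flags have length at most $2\Theta$, and
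$$\Phi(E)\le2^{2\Theta}(\kappa+2)^{2\Theta}\prod_{h=0}^{\kappa}\bigl(m^2S_{h+1}^{2t+1}\bigr)^{\Theta/2^h}=(dr)^{O(dt\log w)} .$$

**Claim 2.** *The flags that are supported by $Z$ but do not span $Z$ have total mass at most $\Phi(Z)/2$.*

*Proof.* Let $B$ be such a flag, and choose $e\in Z$ with $\|a_e\|_B>H$. Then $e$ is $h$-eligible for some $h$. Let $e'$ be the representative of its class. If $h=\kappa$, then $e'=e$. Otherwise Claim 1(b) gives
$$\|a_{e'}\|_Z\le1+Q\Gamma(2Q\Gamma)^{\kappa-h-1}\le(2Q\Gamma)^{\kappa-h}.$$
In both cases $Z$ supports the extension of $B$ by $e'$ at level $h$. The map from $B$ to this extension is injective and doubles the mass. ◁

**The containers.** Let $k^*$ be the least positive integer with $\log\Phi(E)\le2^{k^*}$, so $k^*=O(\log w)$. Put $H^*=H^{3k^*+2}$, which has the claimed size.

Fix a closed set $X$, and write $\alpha(Z)=\log(\Phi(X)/\Phi(Z))$ for $Z\subseteq X$. For a flag $B$ supported by $X$, let $X_B\subseteq X$ be the smallest closed set containing $\{e\in X:\|a_e\|_B\le H\}$. The ends of a move in $X_B$ are joined by a path of fewer than $|V|$ such moves, ignoring directions. Hence $\|a_e\|_B\le H^2$ for all $e\in X_B$.

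We keep only the flags with $\alpha(X_B)\ge1$, so that $X_B\ne X$, and set
$$\omega_B=2^{|B|+1}\,4^{\alpha(X_B)}/\Phi(X).$$
Then $\omega_B\Phi(X_B)^9=2^{|B|+1}\,2^{-7\alpha(X_B)}\Phi(X)^8\le2^{|B|}\Phi(X)^8/64$. Summing over $B$ proves the first property.

For the second property, put $Z_0=Y$ and $Z_{k+1}=\{e\in X:\|a_e\|_{Z_k}\le H^3\}\supseteq Z_k$. By the assumption on $Y$, some $e\in X$ has $\|a_e\|_{Z_{k^*}}>H^2$. So no flag supported by $Z_{k^*}$ spans $X$, and Claim 2 applied to $X$ gives $\alpha(Z_{k^*})\ge1$. Since $\alpha(Z_0)\le2^{k^*}$, there is a $k<k^*$ with $\alpha(Z_k)\le2\alpha(Z_{k+1})$.

Consider the flags that are supported by $Z_k$ and span $Z_k$. By Claim 2, their total mass is at least $\Phi(Z_k)/2$. Each of them satisfies $Y\subseteq Z_k\subseteq X_B\subseteq Z_{k+1}$. Therefore $\alpha(X_B)\ge1$ and $4^{\alpha(X_B)}\ge2^{\alpha(Z_k)}=\Phi(X)/\Phi(Z_k)$. Their weights $\omega_B$ thus sum to at least $1$. ∎

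### 4.3 Reduced lists are short

We now prove Lemma 3. If we subtract the sampling error from the load of a candidate on $F_{\ell+1}$, then (R1) places the result in a small box. So in a long list, many pairs of candidates collide.

A collision yields a neutral exchange if the subtraction can be carried out with moves that the pair makes frequently. If it cannot, we subtract less and pass to a smaller closed set of moves. This loses little, because the sampling error of a rare move is only about the square root of its frequency.

*Proof of Lemma 3.* Let $\mathcal C$ be a nonempty $\ell$-reduced list, and write $I=F_\ell$ and $J=F_{\ell+1}$. Put
$$\rho=(N^{11}H^*)^2,\qquad\beta=N\rho,\qquad\Lambda=N^5\sqrt\rho .$$
As $c_0$ is large, $\ln(12\Lambda)\le N^2$. For an ordered pair $(\sigma,\sigma')\in\mathcal C^2$, abbreviate $\mu_e=2^{-\ell-1}\phi^F_e$ and $\psi_e=\phi_e^J$. By (2),
$$|\psi_e-\mu_e|\le N\sqrt{\mu_e+1}\qquad\text{and}\qquad\phi^I_e\ge2\mu_e-N\sqrt{2\mu_e+1}. \tag{3}$$

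**Signatures.** Let $A\colon\mathbb R^V\to\mathbb R^d$ be the linear map that sends the unit vector $\mathbf 1_v$ to $v$. For $e=(v,v')$ put $\chi_e=\mathbf 1_{v'}-\mathbf 1_v$, so that $A\chi_e=a_e$.

Let $x(\sigma)$ be the count vector of $\sigma|_J$, and let $\bar x(\sigma)$ be $2^{-\ell-1}$ times the count vector of $\sigma$. The rounded sampling error is $y(\sigma)=x(\sigma)-\lceil\bar x(\sigma)\rceil\in\mathbb Z^V$.

For a closed set $X$, fix a root in each class of its partition, taking $0$ as the root of its own class. Define a linear map by $R_X\mathbf 1_v=\mathbf 1_v-\mathbf 1_{\mathrm{root}(v)}$. Then
$$R_X\chi_e=\chi_e\ \text{ for }e\in X,\qquad\|AR_Xz\|_X\le\|z\|_1\ \text{ for }z\in\mathbb Z^V. \tag{4}$$
The *signature* of $\sigma$ is $\delta_X(\sigma)=A\bigl(x(\sigma)-R_Xy(\sigma)\bigr)$. For a pair $(\sigma,\sigma')$, write
$$\Delta_X=\delta_X(\sigma')-\delta_X(\sigma),\qquad D_X=\sum_{e\notin X}\mu_e .$$

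**Counting collisions.** Let $\gamma=\exp(-1/\Lambda)$. For $e\in E$, let $\nu'_e,\nu''_e$ be independent geometric variables that take the value $k\ge0$ with probability $(1-\gamma)\gamma^k$. Their mean is at most $\Lambda$. The difference $\nu_e=\nu'_e-\nu''_e$ takes the value $k\in\mathbb Z$ with probability $\frac{1-\gamma}{1+\gamma}\gamma^{|k|}$.

Put $q_X(s)=\Pr[\sum_{e\in X}\nu_ea_e=s]$. Shifting $(\nu_e)$ by a shortest representation of $s-s'$ shows that
$$q_X(s)\le\exp\bigl(\|s-s'\|_X/\Lambda\bigr)\,q_X(s') \tag{5}$$
whenever $\|s-s'\|_X$ is finite. Our collision count is
$$\Psi(X)=\sum_{(\sigma,\sigma')\in\mathcal C^2}\exp(-D_X/\beta)\,q_X(\Delta_X).$$

**Claim 3.** *We have $\Psi(E)\ge\frac14|\mathcal C|^2(7N^2\Lambda)^{-d}$ and $\Psi(\emptyset)\le|\mathcal C|(2N^5+1)^d$.*

*Proof.* For $X=E$ we have $D_E=0$ and $AR_E=A$, so $\delta_E(\sigma)=A\lceil\bar x(\sigma)\rceil$. By (R1), this is within distance $N^5$ of $2^{-\ell-1}b$ in the maximum norm.

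Choose $\sigma\in\mathcal C$ uniformly at random and let $W=\delta_E(\sigma)+\sum_e\nu'_ea_e$. Then $\Psi(E)/|\mathcal C|^2$ is the probability that two independent copies of $W$ coincide. By Markov's inequality, $W$ lies within distance $3N^2\Lambda$ of $2^{-\ell-1}b$ with probability at least $1/2$. This region has at most $(7N^2\Lambda)^d$ integer points, so the first bound follows from the Cauchy–Schwarz inequality.

For $X=\emptyset$ we have $R_\emptyset=0$. So only pairs with the same load on $J$ contribute, and each contributes at most $1$. Such a pair agrees on $J$, since otherwise $\psi$ would be a neutral exchange. By Lemma 2, its two loads on $I$ differ by at most $N^5$ in each coordinate. By (R2), distinct members have distinct loads on $I$. Hence each $\sigma$ has at most $(2N^5+1)^d$ partners. ◁

**Claim 4.** *If $X'\subseteq X$ are closed, then $\sum_{(\sigma,\sigma')}\exp(-D_{X'}/\beta)\,q_X(\Delta_{X'})\le\Psi(X')$.*

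*Proof.* Each $\nu_e$ is a difference of two independent, identically distributed variables, so its characteristic function takes values in $[0,1]$. Hence the Fourier transforms satisfy $0\le\hat q_X\le\hat q_{X'}$. By Fourier inversion, the two sides of the claim equal $\int\hat q_XG$ and $\int\hat q_{X'}G$, integrated over $\theta\in[0,1]^d$, where
$$G(\theta)=\sum_{(\sigma,\sigma')}\exp(-D_{X'}/\beta)\exp\bigl(2\pi\mathrm i\langle\theta,\Delta_{X'}\rangle\bigr).$$
It suffices to show that $G\ge0$.

Mark each family of $F$ independently with probability $1-\exp(-2^{-\ell-1}/\beta)$. Call two assignments equivalent if, for every marked family, their options lie in the same class of $X'$. A pair is equivalent with probability exactly $\exp(-D_{X'}/\beta)$. So $G(\theta)$ is the expectation of
$$\sum_{\mathcal K}\Bigl|\sum_{\sigma\in\mathcal K}\exp\bigl(2\pi\mathrm i\langle\theta,\delta_{X'}(\sigma)\rangle\bigr)\Bigr|^2,$$
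where $\mathcal K$ ranges over the equivalence classes. ◁

**Significant pairs.** Fix a closed set $X\ne\emptyset$. A pair is *significant* if $D_X\le N^3\beta$ and $\|\Delta_X\|_X\le N^5\Lambda$.

Every other pair contributes at most $\exp(-N^3)$ to $\Psi(X)$. This is clear if $D_X>N^3\beta$. If $\|\Delta_X\|_X>N^5\Lambda$, then hitting $\Delta_X$ requires $|\nu_e|>N^4\Lambda$ for some $e$, which has probability at most $2N\exp(-N^4)$.

On the other hand, $\Pr[\nu_e=0]\ge1/(3\Lambda)$, so the diagonal pairs alone give $\Psi(X)\ge|\mathcal C|(3\Lambda)^{-N}$. Since $|\mathcal C|\le2^N$ and $\ln(12\Lambda)\le N^2$, the significant pairs contribute at least $\Psi(X)/2$.

For a significant pair, let $Y=\{e\in X:\mu_e\ge\rho\}$ be its set of frequent moves.

**Claim 5.** *Every significant pair has the following properties.*
- *(a) Some $e\in X$ satisfies $\|a_e\|_Y>H^*$.*
- *(b) For every closed $X'$ with $Y\subseteq X'\subseteq X$,*
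$$\exp(-D_X/\beta)\,q_X(\Delta_X)\le\exp(3)\,\exp(-D_{X'}/\beta)\,q_X(\Delta_{X'}).$$

*Proof.* We have $x(\sigma')-x(\sigma)=\sum_e\psi_e\chi_e$ and $\bar x(\sigma')-\bar x(\sigma)=\sum_e\mu_e\chi_e$. Put $\varepsilon_e=\psi_e-\lceil\mu_e\rceil$. Then $y(\sigma')-y(\sigma)$ differs from $\sum_e\varepsilon_e\chi_e$ by at most $2|E|+|V|\le3N$ in the $\ell_1$-norm.

Every $e\notin Y$ has $\mu_e\le N^3\beta=N^4\rho$, so (3) gives $|\varepsilon_e|\le2N\sqrt{N^4\rho+1}$. Consequently the integer vector
$$z=y(\sigma')-y(\sigma)-\sum_{e\in Y}\varepsilon_e\chi_e$$
satisfies $\|z\|_1\le3N+4N^2\sqrt{N^4\rho+1}\le\Lambda$. Define
$$s=\sum_{e\in Y}\lceil\mu_e\rceil a_e+\sum_{e\notin Y}\psi_ea_e .$$
For every closed $X'\supseteq Y$, (4) gives $\Delta_{X'}=s-AR_{X'}z$, and therefore
$$\|\Delta_{X'}-s\|_{X'}\le\Lambda. \tag{6}$$

(a) Suppose that $\|a_e\|_Y\le H^*$ for all $e\in X$. Then $Y\ne\emptyset$, because move vectors are nonzero. By significance and by (6) with $X'=X$, we have $\|s\|_X\le2N^5\Lambda$. Hence $\|s\|_Y\le2N^5\Lambda H^*\le\rho/4$.

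Write $s=\sum_{e\in Y}c_ea_e$ with integers $|c_e|\le\rho/4$. Set $g_e=\lceil\mu_e\rceil-c_e$ for $e\in Y$, and $g_e=\psi_e$ otherwise. Then $\sum_eg_ea_e=0$. For $e\notin Y$ we have $0\le g_e\le\phi^I_e$, as $J\subseteq I$. For $e\in Y$, the bound $\mu_e\ge\rho$ and (3) give
$$0<g_e\le\tfrac54\mu_e+1\le\tfrac32\mu_e\le\phi^I_e .$$
So $g$ is a neutral exchange in $I$, contradicting (R2).

(b) Moves in $X\setminus X'$ have $\mu_e<\rho$, so $D_{X'}\le D_X+N\rho=D_X+\beta$. Applying (6) to both $X$ and $X'$ gives $\|\Delta_X-\Delta_{X'}\|_X\le2\Lambda$. Now use (5). ◁

**The descent.** Take the sets $X_B$ and weights $\omega_B$ that Lemma 4 provides for $X$. By Claim 5(a), for every significant pair the sets $X_B\supseteq Y$ have total weight at least $1$. Applying Claim 5(b), extending the sum to all pairs, and then applying Claim 4, we obtain
$$\Psi(X)\le2\exp(3)\sum_B\omega_B\sum_{(\sigma,\sigma')}\exp(-D_{X_B}/\beta)\,q_X(\Delta_{X_B})\le2\exp(3)\sum_B\omega_B\Psi(X_B).$$
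Since $2\exp(3)<64$, the first property in Lemma 4 and induction on $|X|$ yield $\Psi(X)\le\Phi(X)^9\,\Psi(\emptyset)$ for every closed $X$. Taking $X=E$ and using Claim 3,
$$|\mathcal C|\le4\,(7N^2\Lambda)^d\,(2N^5+1)^d\,\Phi(E)^9=(dr)^{O(dt\log^2w)} .$$
This proves Lemma 3, and with it Theorems 2 and 1. ∎

## 5 Lower bounds

A refutation of the Exponential Time Hypothesis has recently been announced [17]. We therefore state an unconditional reduction and, following [12], interpret it under the *Satisfiability Hypothesis* of Stearns and Hunt [19]. This hypothesis says that for no $\varepsilon>0$ can 3-SAT with $s$ clauses be solved in time $2^{O(s^{1-\varepsilon})}$. We understand all hypotheses to include randomized algorithms.

The digit encoding below is standard. Sharper reductions are known for bin packing [4] and for integer programs with few constraints [16].

**Proposition 3.** *There is a constant $c$ with the following property. Given a 3-CNF formula with $s$ clauses and integers $m\ge2$, $t\ge1$, $r\ge16$ such that $t\log r\ge c$ and $mt\log r\ge cs$, one can construct in time $\mathrm{poly}(s,m,t,\log r)$ an instance of MaxUtil-RR with $m$ places, $t$ services, $O(s)$ families and $r_{\max}\le r$. It has a feasible assignment of utility $0$ if and only if the formula is satisfiable.*

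*Proof.* At the cost of a constant factor in size, we may assume that every variable occurs at most three times [20]. Consider the incidence graph, which has one edge for each occurrence and maximum degree three.

Distribute the variables evenly over $\lfloor m/2\rfloor$ places and the clauses over $\lfloor m/2\rfloor$ other places. Each place hosts at most $k=O(s/m+1)$ vertices. Greedily color the edges with $6k$ colors so that edges meeting a common place get different colors. Use $k$ further colors to distinguish the vertices at each place.

For large $c$ we have $7k\le t\lfloor\log_{16}r\rfloor$. So we can identify each color with its own base-16 digit of some service. A set of colors then describes a requirement vector with entries at most $r$.

Call a set of edges *admissible* at a clause if it is a nonempty set of incident edges. At a variable, the admissible sets are the two sets of occurrences made false by the two truth values. Create the following families.

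- For each edge, a family that requires its color and is *permitted* at the places of its two ends.
- For each vertex $v$ and each set $U$ admissible at $v$, a family that requires the color of $v$ and the colors of the edges at $v$ outside $U$. It is permitted at the place of $v$.

Utilities are $0$ at permitted places and $-1$ elsewhere. Both quotas of a place equal the vector described by the colors of its vertices and their edges.

In an assignment of utility $0$, at most eight families contribute to any digit at any place, so there are no carries. Feasibility thus means that exactly one family is assigned for each vertex $v$, say for the set $U_v$, and that the edge families at the place of $v$ whose edges meet $v$ are exactly those of $U_v$.

Such an assignment exists if and only if admissible sets can be chosen pairwise disjoint. This holds if and only if some truth assignment leaves every clause a true occurrence. ∎

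Under the Satisfiability Hypothesis, MaxUtil-RR therefore has no algorithm with running time $2^{O((mt\log r)^{1-\varepsilon})}\cdot\mathrm{poly}(|I|)$. For fixed $t$, Theorem 1 gives $2^{O(m\log r\log^3(2m))}\cdot\mathrm{poly}(|I|)$, which matches this up to a subpolynomial factor in the exponent.

Regarding $t$, consider Feasible-RR with $m=r_{\max}=1$ and equal lower and upper quotas. This is the problem of solving $t$ linear equations with $0/1$ coefficients in $0/1$ variables. By [18, Theorem 1], an algorithm for it with running time $2^{O(t^{2-\varepsilon})}\cdot\mathrm{poly}(|I|)$ would refute the ILP Hypothesis.

## 6 Conclusion

We have shown that optimal resettlement with arbitrary utilities and quotas can be computed with an exponent that is nearly linear in the number of places.

We did not reach the cleanest conceivable bound, a deterministic algorithm with parameter dependence $(tr)^{O(mt)}$. In full generality, such an algorithm would refute the ILP Hypothesis. For a single service there is no such obstacle, and Proposition 2 attains $r^{O(m)}$ when $\log r\ge m^2$. For smaller $r$, it remains open whether the factor $\log^3(2m)$ and the randomization can be removed. It is also open whether the product $mt^2$ is necessary when $m$ and $t$ grow together.
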